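\documentclass[a4paper]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=red,citecolor=red]{hyperref}

\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{\bf Remark}[section]

\begin{document}
\title{Exponentially many collisions on a line with nearly equal masses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the maximal number $K(n,\mu)$ of elastic collisions of $n$ particles on a line with masses in $[1,\mu]$. For equal masses, $K(n,1)=n(n-1)/2$. We show that $K(n,\mu)$ grows exponentially in $n$ for every $\mu>1$, however close to $1$. As $\mu\to1$, the exponent we obtain is of order $(\mu-1)/|\ln(\mu-1)|$, and three distinct masses are enough. Together with the upper bound $K(n,\mu)\le(40\sqrt\mu)^n$, this determines the order of $\ln K(n,\mu)$ for each fixed $\mu$. The proof is based on an explicit periodic motion between two walls, in which one wall is hit twice as often as the other. The number of particles in this motion is optimal up to a logarithmic factor.
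\end{abstract}

\section{Introduction}

Consider $n$ point particles on $\R$ with masses $m_1,\dots,m_n$ and ordered positions
\begin{align}\label{order}
x_1(t)\le x_2(t)\le\dots\le x_n(t).
\end{align}
The velocities $v_i=\dot x_i$ are constant between collisions. When particles $i$ and $i+1$ meet, their incoming and outgoing velocities $v^-$, $v^+$ satisfy
\begin{align}\label{law}
v_i^-+v_i^+=v_{i+1}^-+v_{i+1}^+,\qquad
m_i(v_i^--v_i^+)=m_{i+1}(v_{i+1}^+-v_{i+1}^-)=:I>0.
\end{align}
These relations express conservation of momentum and energy, and $I$ is called the \emph{impulse} of the collision. Hard rods reduce to this system once their lengths are subtracted from the positions.

A motion on a compact time interval is called \emph{regular} if it has finitely many collisions, at most one of the inequalities \eqref{order} is an equality at any time, and none is an equality at the two end times. For $\mu\ge1$, set
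\begin{align*}
K(n,\mu):=\sup\big\{\textrm{number of collisions in a regular motion with }m_1,\dots,m_n\in[1,\mu]\big\}.
\end{align*}
That the number of collisions is bounded in terms of the masses goes back to Gal'perin \cite{Galperin} and Sinai \cite{Sinai}.

When the masses are equal, \eqref{law} exchanges the two velocities. The ordered positions are then the increasing rearrangement of $n$ free trajectories. Two straight lines cross at most once, and so
\begin{align}\label{equal}
K(n,1)=\frac{n(n-1)}{2}.
\end{align}
Knauf and Stepan \cite{KnaufStepan} found that \eqref{equal} is unstable: nearly equal masses allow $\binom{n+1}{3}$ collisions. On the other side, the explicit upper bounds in the literature are superexponential in $n$ (see \cite{BFK,KnaufStepan,Sevryuk}). This leaves open whether the growth for nearly equal masses is polynomial, exponential, or of some other order. We prove that it is exponential.

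For $\mu>1$, define the positive integer
\begin{align}\label{defJ}
J=J(\mu):=\left\lceil\frac{\mu}{\mu-1}\ln\frac{2\mu}{\mu-1}\right\rceil .
\end{align}
Our results are stated in three theorems, of which the first is the main one.

\begin{theorem}\label{lower}
For every $\mu>1$ and $n\ge2$,
\begin{align}\label{lowerbound}
K(n,\mu)\ge 2^{\lfloor n/(26J(\mu))\rfloor}.
\end{align}
There is a regular motion with at least this many collisions in which the masses take at most three values. The collisions persist under all sufficiently small changes of the masses, initial positions and initial velocities.
\end{theorem}

The exponential order cannot be improved.

\begin{theorem}\label{upper}
For every $\mu\ge1$ and $n\ge1$, we have $K(n,\mu)\le(40\sqrt\mu)^n$.
\end{theorem}

Thus there is a dichotomy. The growth is quadratic for $\mu=1$, while
\begin{align*}
0<\frac{\ln2}{26J(\mu)}\le\liminf_{n\to\infty}\frac{\ln K(n,\mu)}{n}\le\limsup_{n\to\infty}\frac{\ln K(n,\mu)}{n}<\infty\quad\textrm{ for every }\mu>1.
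\end{align*}
Since \eqref{lowerbound} is explicit, $\mu$ may also depend on $n$. For $\mu=1+n^{-\gamma}$ with $0<\gamma<1$, it gives at least $\exp(c\,n^{1-\gamma}/\ln n)$ collisions for large $n$.

Theorem \ref{lower} comes from a periodic motion of particles between two fixed walls. In each period, the left wall is hit twice, with equal impulses and at equally spaced times, and the right wall is hit once. We call such a motion a \emph{doubling cell} (Definition \ref{cell}). A collision in which both particles reverse their velocities acts on each of them as a fixed wall. Rescaled copies of a cell can therefore be placed side by side without disturbing one another, and each copy doubles the collision frequency.

\begin{theorem}\label{celltheorem}
Let $\mu>1$.\\
$\mathrm{(i)}$ There is a doubling cell with at most $13J(\mu)$ particles, whose masses take three values in $[1,\mu]$.\\
$\mathrm{(ii)}$ Every doubling cell with masses in $[1,\mu]$ has at least $\frac{\mu}{2(\mu-1)}$ particles.
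\end{theorem}

Part (ii) shows where the difficulty lies. One collision between nearly equal masses is almost an exchange of velocities, so doubling has to be built up from many small effects. At the same time it has to be exact, because the innermost cell runs through exponentially many periods.

We compare these results with earlier work.

$\bullet$ \emph{Lower bounds on a line.}
The cubic bound of \cite{KnaufStepan} is the closest earlier result, and the best published one for nearly equal masses that we know of. It holds for each $n$ with masses arbitrarily close to one another. In Theorem \ref{lower} the ratio $\mu$ is given and $n$ is large compared with $J(\mu)$. L.~Chen showed that the quadratic bound \eqref{equal} remains true under suitable conditions on the sequence of masses; see the account in \cite{KnaufStepan}. By Theorem \ref{lower}, no bound on the mass ratio alone, other than $\mu=1$, gives even a subexponential estimate.

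$\bullet$ \emph{Lower bounds in higher dimensions.}
For identical balls in $\R^d$, $d\ge2$, Burdzy and Duarte \cite{BurdzyDuarte} obtained $n^3/27$ collisions. Burago and Ivanov \cite{BuragoIvanov} obtained exponentially many for $d\ge3$, and Qiu \cite{Qiu} did so for $d=2$. These examples use the freedom to choose the directions of the contacts, which a line does not offer. As in \cite{BuragoIvanov,BurdzyDuarte}, we first construct a motion with simultaneous collisions and then perturb it.

$\bullet$ \emph{Upper bounds.}
Burago, Ferleger and Kononenko \cite{BFK} gave a bound valid in every dimension, and Burdzy \cite{Burdzy} improved it to $\exp(O(n\ln n))$ for identical balls in a fixed dimension. Sevryuk \cite{Sevryuk} treated particles on a line. Our proof of Theorem \ref{upper} follows the classical scheme of projecting the trajectory to a sphere and splitting off subsystems \cite{Sinai}, with the virial identity used as in \cite{Illner}. The exponential bound comes from weighting each splitting by the size of the smaller subsystem.

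The paper is arranged in the following way. Section \ref{sec:motions} introduces admissible motions, blocks and cells. In Section \ref{sec:cell}, we construct a doubling cell and prove Theorem \ref{celltheorem}. In Section \ref{sec:lower}, we chain cells together and prove Theorem \ref{lower}. The last section contains the proof of Theorem \ref{upper}.

\section{Admissible motions and blocks of equal masses}\label{sec:motions}

Our periodic motions contain simultaneous collisions. In this section we specify which ones are allowed, show that they can be removed, and describe groups of equal masses by straight segments.

\subsection{Removal of simultaneous collisions}

\begin{definition}\label{admissible}
Continuous, piecewise linear functions $x_1\le\dots\le x_n$ form an \emph{admissible motion} if each compact time interval contains only finitely many times at which two of them coincide, a particle changes its velocity only when it coincides with another one, and every maximal group of two or more coinciding particles is of one of the following types:

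$\mathrm{(a)}$ a pair that satisfies \eqref{law};

$\mathrm{(b)}$ three or more particles $i,\dots,j$ of equal mass, with $v_i^->\dots>v_j^-$ and $v_k^+=v_{i+j-k}^-$.
\end{definition}

\begin{lemma}\label{perturb}
Suppose an admissible motion on $[t_0,t_1]$ has no collision at $t_0$ or $t_1$, and has $N$ collisions of type $\mathrm{(a)}$. Then there is a regular motion on $[t_0,t_1]$ with the same masses and at least $N$ collisions. These collisions persist under small changes of the masses and of the initial data.
\end{lemma}

\begin{proof}
Let $\tau$ be a collision time, and choose $\epsilon>0$ so that $[\tau-\epsilon,\tau+\epsilon]\subset(t_0,t_1)$ contains no other collision time. Take a state $(x,v)$ at time $\tau-\epsilon$ close to the given one. During this interval, particles that were at different places at time $\tau$ remain apart, so each group evolves on its own.

A pair of type (a) collides exactly once. Its state at time $\tau+\epsilon$ is obtained from the freely continued state by applying the invertible linear map $v^-\mapsto v^+$ of \eqref{law} to both the positions and the velocities. A group of type (b) moves as the increasing rearrangement of its free trajectories, any two of which cross once. Its state at time $\tau+\epsilon$ is the freely continued state in reverse order. Hence, near the given state, the passage from time $\tau-\epsilon$ to time $\tau+\epsilon$ is an invertible linear map.

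The collisions take place at the times
$$\tau-\epsilon+\frac{x_j-x_i}{v_i-v_j},\qquad i<j\textrm{ in the same group}.$$
Different pairs $(i,j)$ give different rational functions of $(x,v)$. So, outside a set of measure zero, all these times are distinct and all collisions are binary.

Free motion is also an invertible linear map, and there are finitely many times $\tau$. It follows that almost every state at time $t_0$ close to the given one produces a regular motion in which each collision of type (a) survives. In a regular motion every collision has nonzero relative velocity. The collision times and the outgoing states therefore depend continuously on the masses and the initial data, which proves the last statement.
\end{proof}

\subsection{Blocks and doubling cells}

By a \emph{segment} we mean the graph, in the $(t,x)$-plane, of an affine function on a compact time interval of positive length. That length is its \emph{duration}.

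\begin{definition}\label{block}
A \emph{block} is a family of segments that is invariant under $t\mapsto t+2$ and finite modulo this translation, with the following properties. Two segments have at most one point in common. Each endpoint of a segment lies on exactly two segments, and it is the final point of one and the initial point of the other. These endpoints are the \emph{vertices} of the block.
\end{definition}

\begin{lemma}\label{rearrange}
Let $N$ be half the total duration of the segments of a block, counted modulo $t\mapsto t+2$. Then $N$ is an integer, and the block is the union of the graphs of $N$ continuous $2$-periodic functions $x_1\le\dots\le x_N$. Away from the vertices, they form an admissible motion of $N$ equal masses. At a vertex there is exactly one particle, and its velocity changes from the slope of the incoming segment to that of the outgoing one.
\end{lemma}

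\begin{proof}
Joining the segments at the vertices gives continuous paths defined for all $t$. Their number equals the time average of the number of segments present, which is $N$. Let $x_1\le\dots\le x_N$ be the increasing rearrangement of these paths. Where several segments cross, their slopes are distinct, and the rearrangement reverses the order of the velocities. This is a collision of type (a) or (b) for equal masses. Only one path passes through each vertex.
\end{proof}

\begin{definition}\label{cell}
A \emph{doubling cell} is a $2$-periodic motion $0\le x_1\le\dots\le x_L\le D$ which is admissible except for the following reflections at the walls $x=0$ and $x=D$.

$\mathrm{(i)}$ $x_1(t)=0$ exactly for $t\in\frac12+\Z$. At these times $v_1$ changes from $-1/m_1$ to $1/m_1$.

$\mathrm{(ii)}$ For some $e\in\Z$, $x_L(t)=D$ exactly for $t\in e+2\Z$. At these times $v_L$ changes from $2/m_L$ to $-2/m_L$.

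$\mathrm{(iii)}$ No other particle touches a wall.
\end{definition}

In one period, the left wall delivers two impulses of size $2$ and the right wall delivers one of size $4$.

\section{Construction of a doubling cell}\label{sec:cell}

Fix $\mu>1$ and let $J$ be given by \eqref{defJ}. Put $\eta_*=\frac{\mu-1}{2\mu}<\frac12$. The function $\eta\mapsto\eta\big(\frac{1+\eta}{1-\eta}\big)^J$ is increasing and vanishes at $0$. Since $\ln\frac{1+\eta}{1-\eta}\ge2\eta$, its value at $\eta_*$ is at least $\eta_*e^{2\eta_*J}\ge1$. Hence there is $\eta\in(0,\eta_*]$ such that
\begin{align}\label{parameters}
\eta\lambda^J=1,\qquad\textrm{where }\lambda:=\frac{1+\eta}{1-\eta}.
\end{align}
Set $w:=1-2\eta$. The three masses of the cell are
\begin{align*}
1<\lambda<\frac1w\le\mu .
\end{align*}
We call particles of mass $1$ \emph{light} and particles of mass $\lambda$ \emph{heavy}. For $0\le u\le1$, define a fast and a slow speed by
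\begin{align}\label{speeds}
a(u):=\frac{1+u}{\lambda},\qquad b(u):=\frac{1-u}{\lambda}.
\end{align}
Most of the cell consists of blocks of heavy particles. In each period, such a block carries one fast and one slow segment in each direction, with speeds $a(u)$ and $b(u)$. The construction goes from left to right in three stages.
\begin{enumerate}
\item In Subsection \ref{sub:seed}, two particles turn the equal impulses of the left wall into a pair of speeds with $u=\eta$.
\item In Subsection \ref{sub:step}, we show that a single light particle, placed at the end of a block of suitable length, changes $u$ into $\lambda u$.
\item In Subsection \ref{sub:size}, we repeat this $J$ times. By \eqref{parameters} we reach $u=1$, where the slow speed vanishes and only one impulse per period is left.
\end{enumerate}
All trajectories and blocks below are $2$-periodic and even in $t$. Since \eqref{law} is invariant under time reversal, it is enough to check one collision from each symmetric pair.

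\subsection{The first two particles}\label{sub:seed}

Set
$$\sigma:=\frac{\eta}{1+\eta^2},\qquad y:=\eta\sigma,\qquad X_0:=\frac w2+y,$$
so that $0<y<\sigma<\frac12$. Define even $2$-periodic functions $A$ and $P$ by the following formulas on $[0,1]$:
\begin{align*}
A(t):=\begin{cases}w\,|t-\frac12|,&0\le t\le1-\sigma,\\[2pt] w(\frac12-\sigma),&1-\sigma\le t\le1,\end{cases}
\qquad
P(t):=\begin{cases}\frac w2+t,&0\le t\le y,\\[2pt] X_0-\eta(t-y),&y\le t\le1-\sigma,\\[2pt] X_0-(1-\eta)(1-t),&1-\sigma\le t\le1.\end{cases}
\end{align*}
The identity $\eta=\sigma(1+\eta^2)$ gives $\eta(1-\sigma-y)=(1-\eta)\sigma$. Hence $P$ is continuous, and
$$P(1-\sigma)=\frac w2+\eta\sigma-(1-\eta)\sigma=A(1-\sigma).$$
We give the particle $A$ the mass $1/w$ and the particle $P$ the mass $1$.

\begin{lemma}\label{seed}
We have $0\le A\le P\le X_0$, and the following statements hold.\\
$\mathrm{(i)}$ $A$ vanishes exactly on $\frac12+\Z$, and there it reflects as in Definition \ref{cell} $\mathrm{(i)}$.\\
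$\mathrm{(ii)}$ Modulo $2$, $A=P$ exactly at $t=0$ and $t=\pm(1-\sigma)$. These collisions satisfy \eqref{law}.\\
$\mathrm{(iii)}$ Modulo $2$, $P=X_0$ exactly at $t=\pm y$ and $t=1$. At these times \eqref{law} holds between $P$ and a heavy particle on its right whose velocity changes as follows:
\begin{align}\label{entry0}
-a(\eta)\to0\ \textrm{ at }t=-y,\qquad 0\to a(\eta)\ \textrm{ at }t=y,\qquad -b(\eta)\to b(\eta)\ \textrm{ at }t=1.
\end{align}
The velocities of $A$ and $P$ change at no other times.
\end{lemma}

\begin{proof}
Statement (i) is clear from the formula for $A$. On $[0,1-\sigma]$, the function $P-A$ is concave, vanishes at both ends and is not identically zero, so it is positive in between. On $[1-\sigma,1]$ it is increasing. Also, $P$ increases to $X_0$ on $[0,y]$, then decreases, and then increases back to $X_0$ at $t=1$. This gives the contact times.

By \eqref{speeds}, $a(\eta)=1-\eta$, $\lambda a(\eta)=1+\eta$ and $\lambda b(\eta)=1-\eta$. The collisions with $0\le t\le1$ are listed below. In each row, the last two columns have the same value for the left and the right particle.
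\begin{center}
\begin{tabular}{c|c|c|c|c}
time & left particle & right particle & $v^-+v^+$ & impulse\\ \hline
$0$ & $A:\ w\to-w$ & $P:\ -1\to1$ & $0$ & $2$\\
$1-\sigma$ & $A:\ w\to0$ & $P:\ -\eta\to1-\eta$ & $1-2\eta$ & $1$\\
$y$ & $P:\ 1\to-\eta$ & heavy: $0\to a(\eta)$ & $1-\eta$ & $1+\eta$\\
$1$ & $P:\ 1-\eta\to-(1-\eta)$ & heavy: $-b(\eta)\to b(\eta)$ & $0$ & $2(1-\eta)$
\end{tabular}
\end{center}
This proves (ii) and (iii).
\end{proof}

\subsection{Heavy blocks and light particles}\label{sub:step}

In this subsection $0<u<1$, $a=a(u)$ and $b=b(u)$. Note that
\begin{align}\label{identities}
u=\frac{a-b}{a+b},\qquad \frac{(a+b)(1-u)}{2}=b,\qquad \frac{a(1-u)}{2}=\frac{ab}{a+b}.
\end{align}
Suppose a fast and a slow segment leave the position $X$ to the right, at times $\alpha_0$ and $\beta_0$. They reach the position $x$ at the times
$$\alpha(x):=\alpha_0+\frac{x-X}{a},\qquad\beta(x):=\beta_0+\frac{x-X}{b}.$$
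We will stop each of them at an integer time, where it meets a translate of its mirror image. The next lemma says that the two stopping places can be chosen close to each other, and not far from $X$.

\begin{lemma}\label{stop}
Let $s_0$ be the least odd integer with $s_0\ge\alpha_0+\beta_0+1$. There are $p,q>X$ and an integer $k$ with $0\le k\le\frac1{1-u}$ such that
\begin{align}\label{stopping}
\alpha(p),\ \beta(q)\in\Z,\qquad\alpha(p)+\beta(q)=s_0+2k,\qquad -b<p-q\le b .
\end{align}
\end{lemma}

\begin{proof}
Put $s=\alpha+\beta$ and $z=\beta-\alpha$. By \eqref{identities}, $z'(x)=u\,s'(x)$. For $k\ge0$, let $\xi_k$ be the point with $s(\xi_k)=s_0+2k$. Then
$$z(\xi_k)=z(\xi_0)+2uk\equiv z(\xi_0)-2(1-u)k\pmod 2 .$$
Write $z(\xi_0)\equiv1+\zeta_0\pmod2$ with $-(1-u)<\zeta_0\le1+u$. Let $k\ge0$ be the least integer such that $\zeta:=\zeta_0-2(1-u)k\le1-u$. Then
$$-(1-u)<\zeta\le1-u,\qquad k\le\Big\lceil\frac u{1-u}\Big\rceil\le\frac1{1-u}.$$
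Both $s(\xi_k)$ and $z(\xi_k)-\zeta$ are odd integers. Therefore $\alpha(\xi_k)+\zeta/2$ and $\beta(\xi_k)-\zeta/2$ are integers with sum $s_0+2k$. They are equal to $\alpha(p)$ and $\beta(q)$, where
$$p:=\xi_k+\frac{a\zeta}{2},\qquad q:=\xi_k-\frac{b\zeta}{2}.$$
By \eqref{identities}, $p-q=(a+b)\zeta/2\in(-b,b]$. Finally, $s(\xi_k)-s(X)\ge1$ gives
$$\xi_k-X\ge\frac{ab}{a+b}=\frac{a(1-u)}{2}.$$
Since $\zeta>-(1-u)$, we get $p>X$. Since $\zeta\le1-u$ and $b<a$, we get $q>X$.
\end{proof}

With these $p$ and $q$, let $H$ be the family of the fast and slow segments
\begin{align}\label{family}
\{(\pm\alpha(x)+2i,\,x):X\le x\le p\},\qquad\{(\pm\beta(x)+2i,\,x):X\le x\le q\},\qquad i\in\Z .
\end{align}
We use it with two kinds of initial times.

$\bullet$ \emph{First kind:} $u=\eta$, $X=X_0$, $\alpha_0=y$, $\beta_0=1$. In this case we add to $H$ the rest segments $[2i-y,2i+y]\times\{X\}$, $i\in\Z$. The velocity changes at $x=X$ are then exactly \eqref{entry0}.

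$\bullet$ \emph{Second kind:} $\alpha_0=\theta_0+r_0$, $\beta_0=\theta_0-r_0$, with $\theta_0\in\Z$ and $0<r_0<1$. Since $-\theta_0\equiv\theta_0\pmod2$, the velocity changes at $x=X$ are
\begin{align}\label{entry}
-b\to a\ \textrm{ at }t=\theta_0+r_0,\qquad -a\to b\ \textrm{ at }t=\theta_0-r_0 .
\end{align}

Set
$$\theta:=\alpha(p)\in\Z,\qquad\rho(t):=\dist(t,\theta+2\Z)\in[0,1].$$
By \eqref{stopping}, $\beta(q)\equiv\theta+1\pmod2$. So the fast segments are joined in pairs at the points $(\theta+2i,p)$, and the slow ones at the points $(\theta+1+2i,q)$. Next to $H$ we place a light particle with trajectory
\begin{align}\label{defY}
Y(t):=\min\big\{p+\lambda a\rho(t),\ q+\lambda b(1-\rho(t))\big\}.
\end{align}
The two expressions in \eqref{defY} agree when $\rho$ equals
$$r:=\frac{q-p+\lambda b}{\lambda(a+b)} .$$
By \eqref{stopping}, $(\lambda-1)b\le q-p+\lambda b<(1+\lambda)b<\lambda(a+b)$, so $0<r<1$. Put $X':=p+\lambda ar$.

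\begin{lemma}\label{step}
Let $H$ be of the first or second kind.\\
$\mathrm{(i)}$ $H$ is a block with at most $2+\frac{2}{1-u}$ particles, and it lies in $\{x\ge X\}$.\\
$\mathrm{(ii)}$ $H$ lies strictly to the left of $Y$, except at the vertices $(\theta+2i,p)$ and $(\theta+1+2i,q)$. At these points \eqref{law} holds between a heavy particle of $H$ and $Y$.\\
$\mathrm{(iii)}$ $Y\le X'$, with equality exactly at $t\equiv\theta\pm r\pmod 2$. If $\lambda u\le1$, then at these times \eqref{law} holds between $Y$ and a heavy particle on its right whose velocity changes as follows:
\begin{align}\label{exit}
-b(\lambda u)\to a(\lambda u)\ \textrm{ at }t=\theta+r,\qquad -a(\lambda u)\to b(\lambda u)\ \textrm{ at }t=\theta-r .
\end{align}
The velocity of $Y$ changes at no other times.
\end{lemma}

\begin{proof}
\emph{Step 1.} Separation of $H$ and $Y$.

Every point $(t,x)$ on a fast segment satisfies $x\le p-a\rho(t)$. Every point on a slow segment satisfies $x\le q-b(1-\rho(t))$. For $0\le\rho\le1$ we claim that
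\begin{align}\label{cross}
p-a\rho<q+\lambda b(1-\rho),\qquad q-b(1-\rho)<p+\lambda a\rho .
\end{align}
Both sides are affine in $\rho$, so it is enough to test $\rho=0$ and $\rho=1$. The four resulting inequalities are
$$p-q<\lambda b,\qquad p-q<a,\qquad q-p<b,\qquad q-p<\lambda a,$$
and they follow from $-b<p-q\le b$, $b<a$ and $\lambda>1$.

By \eqref{defY} and \eqref{cross}, a fast segment can touch $Y$ only when $\rho=0$, at $x=p$, and so only at its own endpoint. A slow segment can touch $Y$ only when $\rho=1$, at its own endpoint $x=q$. The rest segments, if present, lie at $X<\min\{p,q\}\le Y$. Since $0<r<1$, we do have $Y(\theta)=p$ and $Y(\theta+1)=q$.

\emph{Step 2.} Proof of (i).

By Step 1, each of the points $(\theta+2i,p)$ and $(\theta+1+2i,q)$ lies on exactly two segments, one incoming and one outgoing. The segments \eqref{family} meet the line $x=X$ only at their endpoints. The times in \eqref{entry0} are distinct modulo $2$, the time $t=1$ is not covered by a rest segment, and the times in \eqref{entry} are distinct modulo $2$. So the same holds for the endpoints on $x=X$. Segments with equal slopes are translates of one another in time and are disjoint. Hence $H$ is a block.

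The segments \eqref{family} have total duration $2(s_0+2k-\alpha_0-\beta_0)$ per period. For the first kind, $s_0=3$ and the rest segment adds $2y$. By Lemma \ref{rearrange} there are $2+2k$ particles. For the second kind, $s_0=\alpha_0+\beta_0+1$ and there are $1+2k$ particles.

\emph{Step 3.} The collision laws.

At $(\theta,p)$ the heavy particle changes its velocity from $a$ to $-a$, and $Y$ from $-\lambda a$ to $\lambda a$. Both have $v^-+v^+=0$ and impulse $2\lambda a$. The same holds at $(\theta+1,q)$ with $b$ in place of $a$. This proves (ii).

As a function of $\rho$, $Y$ increases on $[0,r]$ and decreases on $[r,1]$, with maximum $X'$. At $t=\theta+r$ its velocity changes from $\lambda a=1+u$ to $-\lambda b=-(1-u)$. So $v^-+v^+=2u$ and the impulse is $2$. For the heavy particle in \eqref{exit}, \eqref{speeds} gives
$$a(\lambda u)-b(\lambda u)=2u,\qquad\lambda\big(a(\lambda u)+b(\lambda u)\big)=2 .$$
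Hence \eqref{law} holds. The collision at $t=\theta-r$ is the time reversal of this one, which proves (iii).
\end{proof}

If $\lambda u<1$, then \eqref{exit} is the same as \eqref{entry} for a block of the second kind with parameter $\lambda u$, starting at $X'$, with $\theta_0=\theta$ and $r_0=r$. So the construction can be repeated.

\subsection{The cell and its size}\label{sub:size}

\begin{proof}[Proof of Theorem \ref{celltheorem} $\mathrm{(i)}$]
\emph{Step 1.} The motion.

Set $u_j:=\eta\lambda^j$. By \eqref{parameters}, $u_j<1$ for $j<J$ and $u_J=1$. Let $H_0$ be the block of the first kind, and let $Y_0$ be its light particle \eqref{defY}. For $1\le j\le J-1$, let $H_j$ be the block of the second kind with parameter $u_j$ that starts where $Y_{j-1}$ attains its maximum, as just described. Let $Y_j$ be its light particle.

Let $\theta,\rho,r,X'$ be the quantities attached to $Y_{J-1}$. The last particle is heavy, with trajectory
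$$Z(t):=X'+\frac2\lambda\max\{\rho(t)-r,\,0\}.$$
Since $a(1)=2/\lambda$ and $b(1)=0$, its velocity changes at $x=X'$ are \eqref{exit} with $\lambda u=1$. It reaches its maximum $D:=X'+\frac2\lambda(1-r)$ exactly at the times $\theta+1+2\Z$. There its velocity changes from $2/\lambda$ to $-2/\lambda$, as Definition \ref{cell} (ii) requires.

From left to right, the cell consists of
\begin{align}\label{list}
A,\ P,\ H_0,\ Y_0,\ H_1,\ Y_1,\ \dots,\ H_{J-1},\ Y_{J-1},\ Z,
\end{align}
where each block stands for its heavy particles from Lemma \ref{rearrange}.

\emph{Step 2.} Admissibility.

By Lemmas \ref{seed} and \ref{step}, each member of \eqref{list} lies to the left of the next one. They touch only at the collisions described in those lemmas, and these satisfy \eqref{law}. At such a collision, a block takes part with exactly one particle. Conversely, every vertex of a block and every velocity change of $A$, $P$, $Y_j$ or $Z$ is one of these collisions or a reflection at a wall.

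No member touches its two neighbours (or a neighbour and a wall) at the same point. Indeed, $A$ is at the wall only when $A<P$. The particle $P$ meets $A$ at positions at most $w/2<X_0$. A block meets its left neighbour at $X$ and its right neighbour at $p,q>X$. The particle $Y_j$ meets its left neighbour when $\rho\in\{0,1\}$ and its right neighbour when $\rho=r$. Finally, $X'<D$. So all collisions between different members are of type (a), and \eqref{list} is a doubling cell.

\emph{Step 3.} The number of particles.

We have $u_j=\lambda^{-(J-j)}$ and $\lambda^i-1\ge i\ln\lambda$. Together with $J\ln\lambda=\ln(1/\eta)$, this gives
\begin{align*}
\sum_{j=0}^{J-1}\frac1{1-u_j}=\sum_{i=1}^J\Big(1+\frac1{\lambda^i-1}\Big)\le J+\frac{1+\ln J}{\ln\lambda}=J+J\,\frac{1+\ln J}{\ln(1/\eta)} .
\end{align*}
From $\ln\lambda\ge2\eta$ and $\ln(1/\eta)\le1/\eta$ we get $J\le1/(2\eta^2)$. Since $\eta<\frac12$,
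$$\frac{1+\ln J}{\ln(1/\eta)}\le2+\frac{1-\ln2}{\ln2}<\frac52 .$$
So the sum is at most $\frac72J$. By Lemma \ref{step} (i), the number of particles in \eqref{list} is
$$L\le3+J+\sum_{j=0}^{J-1}\Big(2+\frac2{1-u_j}\Big)\le3+10J\le13J. \qedhere$$
\end{proof}

The lower bound on the size of a cell follows from a quantity that equal masses conserve exactly.

\begin{proof}[Proof of Theorem \ref{celltheorem} $\mathrm{(ii)}$]
Let $\varphi(v):=\max\{-1,\min\{1,v\}\}$. The function $\Phi(t):=\sum_{i=1}^L\varphi(v_i(t))$ is periodic, so its jumps in one period add up to zero.

The left wall contributes $4/m_1\ge4/\mu$, and the right wall contributes at least $-2$. Collisions of equal masses permute the velocities and contribute nothing. Consider a collision with impulse $I$ between masses $m\ne m'$, and let $2V$ be the common value of $v^-+v^+$. The left velocity changes from $V+\frac I{2m}$ to $V-\frac I{2m}$, and the right one from $V-\frac I{2m'}$ to $V+\frac I{2m'}$. Since $\varphi$ is $1$-Lipschitz, the jump of $\Phi$ has absolute value at most
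$$I\,\Big|\frac1m-\frac1{m'}\Big|\le I\Big(1-\frac1\mu\Big).$$

Suppose $m_i\ne m_{i+1}$. The total momentum of particles $1,\dots,i$ is periodic. It changes only at the left wall and at collisions of the pair $(i,i+1)$. So the impulses of this pair add up to $4$ in each period. There are at most $L-1$ such pairs, and therefore
$$\frac4\mu-2\le4(L-1)\Big(1-\frac1\mu\Big).$$
This is the inequality $L\ge\frac{\mu}{2(\mu-1)}$.
\end{proof}

\section{Chains of cells and the exponential lower bound}\label{sec:lower}

We now replace the walls by particles. The next lemma produces a periodic motion with an exponentially large ratio between the collision frequencies at its two ends.

\begin{lemma}\label{chain}
Suppose there is a doubling cell with $L$ particles. For every $\ell\ge1$ there is a motion of $\ell L$ particles in an interval $[0,D_\ell]$, with the masses of the cell repeated $\ell$ times, which is admissible except for elastic reflections of the first and last particles at the walls. The left wall is hit exactly at the times $\frac12+\Z$. The right wall is hit exactly at the times $T+2^\ell\Z$, for some $T\in\Z$. No other particle touches a wall.
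\end{lemma}

\begin{proof}
Let $x_1,\dots,x_L$, $D$ and $e$ be as in Definition \ref{cell}. Put $\tau_0=D_0=0$ and
$$\tau_{j+1}:=\tau_j+2^j(e-1),\qquad D_{j+1}:=D_j+4^jD .$$
For $0\le j<\ell$, the $j$-th copy of the cell is
$$x_i^{(j)}(t):=D_j+4^jx_i\big(2^{-j}(t-\tau_j)\big),\qquad1\le i\le L .$$
It lies in $[D_j,D_{j+1}]$. Its velocities and impulses are those of the cell multiplied by $2^j$, so its internal collisions are admissible.

The last particle of copy $j$ reaches $D_{j+1}$ at the times $\tau_j+2^j(e+2\Z)$, and reverses its velocity with impulse $4\cdot2^j$. The first particle of copy $j+1$ reaches $D_{j+1}$ at the times
$$\tau_{j+1}+2^{j+1}\big(\tfrac12+\Z\big)=\tau_j+2^j(e+2\Z),$$
and reverses its velocity with impulse $2\cdot2^{j+1}$. The times and the impulses agree, and both particles have $v^-+v^+=0$. So these are collisions of type (a), and no wall is needed at $D_{j+1}$. The two copies do not touch otherwise. The statement follows with $T=\tau_{\ell-1}+2^{\ell-1}e$.
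\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Set $\ell:=\lfloor n/(26J)\rfloor$. If $\ell=0$, one collision is enough. So assume $\ell\ge1$. Take the cell of Theorem \ref{celltheorem} (i), which has $L\le13J$ particles, and form the chain of Lemma \ref{chain}.

Add the mirror image of the chain under $x\mapsto-x$. Each reflection at $x=0$ becomes a collision of type (a) between the first particle and its image. During the open time interval $(T,T+2^\ell)$ the outer walls are not touched. On this interval we thus have an admissible motion of $2\ell L\le n$ particles on the whole line, with no walls. The two central particles collide at each of the $2^\ell$ times in $(\frac12+\Z)\cap(T,T+2^\ell)$.

Choose a compact subinterval that contains these times and has no collision at its ends. Add $n-2\ell L$ particles of mass $1$, at rest at distinct points to the right of $D_\ell$. Lemma \ref{perturb} gives a regular motion with at least $2^\ell$ collisions and masses in $\{1,\lambda,1/w\}\subset[1,\mu]$. It also gives the persistence statement.
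\end{proof}

\begin{remark}
The central collisions are weak. Their impulse is $2^{-\ell}$ times the impulse at the outer walls. Nothing forces the slow central particles to heat up, because in every collision between neighbouring cells each particle keeps its kinetic energy.
\end{remark}

\section{The exponential upper bound}\label{sec:upper}

We split the time interval into pieces, on each of which one gap stays open. Cutting off a few particles near an end needs only a bounded number of pieces. Cutting deeper needs more pieces, but leaves a smaller system.

\begin{proof}[Proof of Theorem \ref{upper}]
Set $B:=40\sqrt\mu$ and argue by induction on $n$. We have $K(1,\mu)=0$ and $K(2,\mu)=1$. Let $n\ge3$, and consider a regular motion with at least one collision. Write
$$\langle x,x'\rangle:=\sum_im_ix_ix_i',\qquad\|x\|^2:=\langle x,x\rangle .$$
After a Galilean transformation and a rescaling of time, we may assume that $\sum_im_ix_i=0$ and $\|v\|=1$.

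\emph{Step 1.} The radial projection has length at most $\pi$.

Colliding particles have the same position and exchange opposite momenta. Hence $\langle x,v\rangle$ is continuous, and its derivative is $1$. So $\|x(t)\|^2=(t-t_*)^2+R^2$ for some $t_*\in\R$ and $R\ge0$. There is no triple collision, so $x(t)\ne0$. The curve $\omega:=x/\|x\|$ satisfies
$$\|\dot\omega\|=\frac{\sqrt{\|x\|^2-\langle x,v\rangle^2}}{\|x\|^2}=\frac{R}{(t-t_*)^2+R^2}.$$
If $R=0$, then $\omega$ is constant and there is no collision. So $R>0$. We parametrize the motion by the arc length of $\omega$, whose total is at most $\pi$.

\emph{Step 2.} At each moment, some gap stays open for a definite arc length.

For $1\le k\le n-1$, put
$$g_k:=\omega_{k+1}-\omega_k\ge0,\qquad d_k:=\min\{k,n-k\}.$$
Let $f_k\in\R^n$ be the indicator vector of $\{i>k\}$ minus its mass-weighted mean. Then $\omega=\sum_kg_kf_k$. With $M=\sum_{i\le k}m_i$ and $M'=\sum_{i>k}m_i$,
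$$\|f_k\|^2=\frac{MM'}{M+M'}\le\min\{M,M'\}\le\mu d_k .$$
Therefore $1\le\sqrt\mu\sum_kg_k\sqrt{d_k}$. Since $\sum_kd_k^{-2}\le\pi^2/3<4$, at each moment there is an index $k$ with
$$g_k\ge\frac1{4\sqrt\mu\,d_k^{5/2}} .$$
All masses are at least $1$, so $g_k$ is $\sqrt2$-Lipschitz in the arc length. Thus $g_k$ stays positive on the following half-open interval of length $h(d_k)$, where
$$h(d):=\frac1{4\sqrt{2\mu}\,d^{5/2}} .$$
On this interval, particles $1,\dots,k$ and particles $k+1,\dots,n$ move independently. By the induction hypothesis, it contains at most $B^k+B^{n-k}\le2B^{n-d_k}$ collisions.

\emph{Step 3.} Summation.

Starting from the initial time, cover the motion by consecutive intervals from Step 2. Their lengths add up to at most $\pi+h(1)<3.4$. Since $B\ge40$, we have $d^{5/2}\le B^{d-1}$ for all integers $d\ge1$. Hence the total number of collisions is at most
$$3.4\,\max_{d\ge1}\frac{2B^{n-d}}{h(d)}=3.4\cdot8\sqrt{2\mu}\,\max_{d\ge1}d^{5/2}B^{n-d}\le40\sqrt\mu\,B^{n-1}=B^n. \qedhere$$
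\end{proof}

\begin{remark}
Theorems \ref{lower} and \ref{upper} give the order of $\ln K(n,\mu)$ for each $\mu>1$, but not the exact exponential rate. Theorem \ref{celltheorem} (ii) shows that chains of doubling cells cannot improve the exponent in \eqref{lowerbound} by more than a factor of order $|\ln(\mu-1)|$ as $\mu\to1$. It is not an upper bound for general motions, and we do not know whether the true rate tends to zero as $\mu\to1$. We also do not know whether any two prescribed distinct masses already allow exponentially many collisions.
\end{remark}

\end{document}
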